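\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hI}{\widehat I}
\newcommand{\e}{\varepsilon}
\newcommand{\Psp}{P_{\rm spanning}}
\newcommand{\Ptr}{P_{\rm tree}}
\newcommand{\Phy}{P_{\rm hyp}}
\newcommand{\Crit}{{\rm Crit}}
\newcommand{\PC}{{\rm PC}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Geometric pressure via spanning sets]{Geometric pressure via spanning sets in real and complex dimension one: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Przytycki proved that the pressure of $-t\log|f'|$, $t>0$, defined by $(n,\e)$-spanning sets equals the geometric pressure. His theorem covers weakly backward Lyapunov stable rational maps and, under a condition at the boundary of the domain, generalized multimodal maps. We give shorter proofs in both cases. The complex case reduces to one area integral and a halving argument. The real case reduces to one lemma on preimages and to estimates for a single iterate. We also show, by Montel's theorem and counting, that every rational map is weakly backward Lyapunov stable. So the complex theorem holds with no assumption on the critical points.
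\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the following quantity.

\begin{definition}[pressure via spanning sets]
Let $f$ be a smooth map in real or complex dimension one, let $K$ be compact with $f(K)\subset K$, and let $t>0$. A set $Y\subset K$ is \emph{$(n,\e)$-spanning} if for each $x\in K$ some $y\in Y$ satisfies $\dist(f^j(x),f^j(y))<\e$ for $0\le j\le n$. Put
\[
\Sigma_n(Y)=\sum_{y\in Y}|(f^n)'(y)|^{-t},\qquad
\Psp(t)=\lim_{\e\to0}\limsup_{n\to\infty}\frac1n\log\inf_Y\Sigma_n(Y),
\]
where $Y$ runs over the $(n,\e)$-spanning sets.
\end{definition}

A point whose orbit passes close to the set $\Crit$ of critical points has a very large weight. The problem is to span $K$ while keeping the total weight under control. We work in the two settings of \cite{P18}.

\smallskip
1. (Complex) $f$ is a rational map of degree at least $2$ and $K$ is its Julia set. Distances and derivatives refer to the spherical metric, scaled so that the sphere has diameter $1$.

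\smallskip
2. (Real) $f$ is $C^2$ on a neighbourhood $\mathbf U$ of a finite union $\hI$ of disjoint compact intervals, and $K$ consists of the points whose forward orbits stay in $\hI$. The critical points are non-flat and $\Crit\cup\partial\hI\subset K$. The map $f|_K$ is topologically transitive, has positive entropy, and has only hyperbolic repelling periodic orbits. Either $f$ is $C^3$ or it has bounded distortion in the sense of \cite{PR}. Finally $K$ is \emph{weakly isolated}: there is $\e_0>0$ such that $B(K,\e_0)\subset\mathbf U$ and all periodic orbits in $B(K,\e_0)$ lie in $K$. These are the hypotheses of \cite[Theorem 5.2]{P18}, since transitivity excludes attracting orbits in $K$.

\begin{definition}[hyperbolic pressure]
$\Phy(t)$ is the supremum of the classical topological pressures $P(f|_X,-t\log|f'|)$ over the compact, invariant, isolated, uniformly expanding sets $X\subset K$.
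\end{definition}

The other terms in the next statement are defined in Section \ref{s:tree}.

\begin{main}
Let $t>0$ and let $z\in K$ be safe. In both settings
\[
\Psp(t)\ge\Ptr(z,t)=\Phy(t).
\]
Equality holds for every rational map. In the real setting it holds if all periodic points in $\partial\hI$ are safe from outer folds, in particular if $K=\hI$ is an interval.
\end{main}

This is due to Przytycki \cite[Theorems 2.6, 3.2 and 5.2]{P18}, except that his complex equality assumes weak backward Lyapunov stability. He verified that assumption when at most one critical orbit accumulates in $K$, by combining the method of shrinking neighbourhoods with a theorem of Levin, Przytycki and Shen \cite{LPS}. For general rational maps he obtained $\Psp(t)<\infty$ from \cite{DPU}.

We keep his plan: spanning sets are made of preimages, and the lower bound comes from expanding subsets. Three things become simpler.
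\begin{itemize}
\item In Section \ref{s:complex} an area integral replaces the chains of discs and the quasi-hyperbolic distance estimate behind them. Halving replaces the construction of Cantor subsets, and connected Julia sets need no separate treatment.
\item In Section \ref{s:wbls} one elementary argument replaces the shrinking neighbourhoods and the results of \cite{LPS} and \cite{DPU}. It applies to all rational maps.
\item In Sections \ref{s:tree} and \ref{s:real} one lemma serves both real theorems, and derivatives are compared one iterate at a time, with no telescoping of Koebe estimates.
\end{itemize}

No result of \cite{P18} is used. Besides the theorems of Montel and Koebe we quote Theorem \ref{t:known} and the following facts, all of which are background in \cite{P18} as well. The \emph{pull-back} of a set $W\ni f^n(x)$ at $x$ is the component of $f^{-n}(W)$ containing $x$.

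\begin{itemize}
\item[(F1)] Julia sets are uniformly perfect \cite{MR,H}. Equivalently, there is $\tau>0$ such that every disc $B(x,r)$ with $x\in K$, $r\le1$, contains two disjoint discs of radius $\tau r$ centred in $K$.
\item[(F2)] In the real setting $f(K)=K$, the set $K$ has no isolated points, and it contains infinitely many periodic orbits. For every non-empty relatively open $V\subset K$, finitely many images $f^j(V)$ cover $K$. See \cite[Chapters 2 and 4, Appendix A]{PR}. In particular the iterated preimages in $K$ of any point of $K$ are dense in $K$.
\item[(F3)] In the real setting, for each $\e>0$ there is $\delta>0$ such that for all $x\in K$ and $n\ge0$ the pull-back of $B(f^n(x),\delta)$ at $x$ is shorter than $\e$ \cite[Lemma 2.10]{PR}.
\end{itemize}

We also need two estimates for a single iterate. Let $W$ be a connected set of small diameter $d>0$ containing $x\in K$. If $x$ and $y$ are near a critical point $c$ of order $\ell\ge2$, then
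\begin{equation}\label{e:near}
|f'(y)|\asymp\dist(y,c)^{\ell-1},\qquad
\diam f(W)\asymp d\,\max\{d,\dist(x,c)\}^{\ell-1}.
\end{equation}
To see the second relation, pass to coordinates in which $f$ is a power map and rescale so that the maximum is $1$. Then $W$ has a point of modulus between $1/3$ and $2$, near which the map is uniformly bi-Lipschitz. Being connected, $W$ has another point whose distance from the first is a fixed small multiple of $d$. This gives the lower bound, and the upper bound is the mean value inequality. If instead $\dist(x,\Crit)$ is bounded below, then uniformly
\begin{equation}\label{e:far}
\frac{\diam f(W)}{d\,|f'(y)|}\to1\qquad\text{as } d+\dist(x,y)\to0 .
\end{equation}

Throughout, $x_j=f^j(x)$ and $y_j=f^j(y)$, and $C$ denotes positive constants that may change from line to line.

\section{Tree pressure}\label{s:tree}

\subsection{Definitions}

For $z\in K$ let
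\[
Q_n(z)=\Sigma_n(K\cap f^{-n}(z)),\qquad
\Ptr(z,t)=\limsup_{n\to\infty}\frac1n\log Q_n(z).
\]

\begin{definition}[safe]
A point $z\in K$ is \emph{safe} if for each $\eta>0$ its distance from $\bigcup_{j=1}^nf^j(\Crit)$ is at least $e^{-\eta n}$ for all large $n$.
\end{definition}

A safe point lies outside $\PC=\bigcup_{j\ge1}f^j(\Crit)$.

\begin{theorem}[\cite{P99,PRS}; {\cite[Lemma 4.4]{PR}}]\label{t:known}
In the complex setting $\Ptr(z,t)=\Phy(t)$ for all safe $z$. In the real setting there is a safe point $z$ with $\frac1n\log Q_n(z)\to\Phy(t)$.
\end{theorem}

One safe point would suffice in the complex setting too, by Lemma \ref{l:osc} below. The rest of this section concerns the real setting and is not used in Sections \ref{s:complex} and \ref{s:wbls}.

\subsection{The real case: all safe points give the same pressure}

\begin{theorem}\label{t:indep}
In the real setting $\frac1n\log Q_n(z)\to\Phy(t)$ for every safe $z\in K$.
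\end{theorem}

\begin{definition}[safe from outer folds, \cite{P18}]
A point $p\in K$ is \emph{safe from outer folds} if the following holds for each $\eta>0$ and all large $n$. Whenever a component of $f^{-n}(B(p,e^{-\eta n}))$ meets $K$ and contains a turning point of $f^n$, it has an endpoint $y$ with $y_0,\dots,y_n\in\hI$.
\end{definition}

For $x\in K$ and $0<\e<\e_0$ let $V_n(x)$ be the component containing $x$ of the set $\{y:|y_j-x_j|<\e \text{ for } 0\le j\le n\}$. For $z\in K$ and $\kappa>0$ put
\[
Y_n=K\cap\bigcup_{0\le j\le\kappa n}f^{-(n+j)}(z).
\]
Let $L=\max\{1,\sup_K|f'|\}$. Since $f(K)=K$, we have $Q_i(z)\le L^tQ_{i+1}(z)$. So for every integer $N\ge(1+\kappa)n$
\begin{equation}\label{e:Yn}
\Sigma_n(Y_n)\le\sum_{0\le j\le\kappa n}L^{tj}Q_{n+j}(z)\le(\kappa n+1)L^{t(N-n)}Q_N(z).
\end{equation}

Both real theorems rest on the next lemma, which is proved in Subsection \ref{ss:iso}.

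\begin{lemma}\label{l:key}
Fix $z\in K\setminus\PC$, $\e$ and $\kappa$.
\begin{itemize}
\item[(a)] If $w$ is safe, then for large $n$ the interval $V_n(x)$ meets $Y_n$ for every $x\in K\cap f^{-n}(w)$.
\item[(b)] If all periodic points in $\partial\hI$ are safe from outer folds, then for large $n$ the interval $V_n(x)$ meets $Y_n$ for every $x\in K$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:indep}]
Let $w$ and $z$ be safe and let $\eta,\kappa>0$. No critical point is periodic. Hence $\Crit$ has a small neighbourhood $U$ which every orbit segment in $K$ of large length $n$ visits at most $\eta n$ times. Take $\e$ small, depending on $U$ and $\eta$, and then $n$ large.

For $x\in K\cap f^{-n}(w)$ choose $y\in V_n(x)\cap Y_n$. Let $T$ be the pull-back of $B(w,e^{-\eta n})$ at $x$. By (F3) and the safety of $w$, it lies in $V_n(x)$ and $f^n$ maps it diffeomorphically onto $B(w,e^{-\eta n})$. Put
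\[
v_j=\diam f^j(V_n(x)),\qquad r_j=\dist(x_j,\partial f^j(T)).
\]
For $j<n$ we have
\[
|f'(y_j)|\le\gamma_j\frac{v_{j+1}}{v_j},\qquad
\frac{r_{j+1}}{r_j}\le\sup_{B(x_j,r_j)}|f'|\le\gamma_j|f'(x_j)|,
\]
where $\gamma_j=C$ if $x_j\in U$ and $\gamma_j=e^\eta$ otherwise. This follows from \eqref{e:near} and \eqref{e:far}; for the last inequality note that $B(x_j,r_j)$ contains no critical point. Multiply over $j$ and use $v_n\le1$, $r_0\le v_0$ and $r_n=e^{-\eta n}$. The result is
\[
|(f^n)'(y)|\le e^{C\eta n}|(f^n)'(x)|,
\]
with $C$ independent of $\eta$.

The intervals $V_n(x)$ containing a given $y$ together form an interval whose $j$-th image lies in $B(y_j,2\e)$. There $f$ is injective if $y_j\notin U$, and at most two-to-one otherwise. So $y$ is chosen for at most $2^{\eta n}$ points $x$, and
\[
Q_n(w)\le e^{C\eta n}\Sigma_n(Y_n).
\]
Now apply \eqref{e:Yn} with $N-(1+\kappa)n$ bounded, and let $\eta,\kappa\to0$. The upper and lower limits of $\frac1n\log Q_n(w)$ are then at most the corresponding limits for $z$. By symmetry they are the same for all safe points, and Theorem \ref{t:known} identifies them.
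\end{proof}

\subsection{Weak isolation and preimages in $K$}\label{ss:iso}

A preimage of a point of $K$ need not lie in $K$. Weak isolation deals with this, through a closing argument that comes from \cite[Lemma 3.2]{GPR} and \cite{P18}.

\begin{lemma}\label{l:closing}
There is an open interval $B$ meeting $K$ with the following property. If $y\in B$, $y_0,\dots,y_n\in B(K,\e_0)$ and $y_n\in K\setminus\PC$, then $y\in K$.
\end{lemma}

\begin{proof}
By (F2) there is a periodic point $q\in K\setminus\PC$, say of period $s$. Let $B$ be an interval centred at $q$, so short that the branch $g$ of $f^{-s}$ fixing $q$ contracts $B$, and $f^i(B)\subset B(K,\e_0)$ for $0\le i\le s$.

Let $T\subset B$ be a short compact interval centred at $y$. As $y_n\notin\PC$, the set $f^n(T)$ is a neighbourhood of $y_n$. By (F2) some $y'$ in the interior of $T$ has $f^n(y')\in K$ and $f^N(y')=q$ for some $N\ge n$. As $q\notin\PC$, the map $f^N$ is a local diffeomorphism at $y'$. So for large $l$ a subinterval of $T$ near $y'$ is mapped onto $g^l(T)$, and afterwards onto $T$, without leaving $B(K,\e_0)$. It contains a periodic point, which is in $K$ by weak isolation. Since $T$ is arbitrarily short, $y\in K$.
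\end{proof}

\begin{proof}[Proof of Lemma \ref{l:key}]
We may decrease $\e$ and $\kappa$. For small $\e$ the set $K_0=\{x\in K:B(x,\e)\subset B\}$ has non-empty interior in $K$. By (F2) each $x\in K$ is $f^i(x')$ with $x'\in K_0$ and $i$ bounded, and $f^i(V_{n+i}(x'))\subset V_n(x)$. So it is enough to treat $x\in K_0$.

Let $A$ be the set of points whose orbits reach $z$ without leaving $B(K,\e_0)$. Call the time needed the \emph{depth} of the point. By Lemma \ref{l:closing} it suffices to find $N\ge n$, with $N-n$ bounded, such that
\begin{equation}\label{e:goal}
f^N(V_N(x))\text{ contains a point of $A$ of depth at most }\kappa n/2 .
\end{equation}
Take $\delta$ from (F3) for $\e/2$. If $W\ni x_N$ is an open interval shorter than $\delta$, the closure of its pull-back at $x$ lies in $V_N(x)$, and $f^N$ sends the endpoints of the pull-back into $\partial W$. Call an open interval \emph{good} if it is shorter than $\delta$ and its endpoints are in $A$. Thus \eqref{e:goal} holds whenever $x_N$ lies in a good interval with endpoints of depth at most $\kappa n/2$.

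\smallskip
\emph{Every orbit in $K$ enters a good interval or hits a periodic point in $\partial\hI$.} Indeed, $A\cap K$ is dense in $K$. So a point of $K$ in no good interval is an endpoint of a component $G$ of $\R\setminus K$ of length at least $\delta/2$. There are finitely many such points, so an orbit confined to them ends in a cycle. Suppose this cycle misses $\partial\hI$, and let $G$ be a component adjacent to it. If $G,\dots,f^{j-1}(G)\subset\hI$, then the interval $f^j(G)$ misses $K$, hence $\partial\hI$. Its closure meets the interior of $\hI$, so $f^j(G)\subset\hI$. By induction $G\subset K$, which is absurd.

\smallskip
Let $p\in\partial\hI$ be periodic, of period $s$. We write the argument for a left endpoint. Choose $b_0\in A$ close to $p$ on its right, and let $b_k$ be its images under the iterates of the branch of $f^{-2s}$ fixing $p$. These points decrease to $p$ exponentially fast, and they belong to $A$ with depth $O(k+1)$. So there are $\eta>0$ and, for large $n$, an index $k$ proportional to $n$ such that $b_k$ has depth at most $\kappa n/2$ and
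\[
0<b_k-p<e^{-\eta N}\qquad\text{for } N\le 2n .
\]

(a) If the orbit of $w$ enters a good interval, we are done. Otherwise $f^m(w)=p$ for some $m$ and some $p$ as above; put $N=n+m$. The set $K$ accumulates at $w$, lies to the right of $p$ near $p$, and the critical points are non-flat. Hence there is $\ell$ with $f^m(B(w,r))\supset[p,p+r^\ell]$ for small $r$. Take $r=e^{-\eta N/\ell}$. For large $n$ the pull-back of $B(w,r)$ at $x$ lies in $V_N(x)$, and $f^n$ maps it onto $B(w,r)$ because $w$ is safe. So $b_k\in f^N(V_N(x))$.

(b) By compactness, each orbit in $K$ enters within a bounded time one of finitely many good intervals or one of the sets $B(p,b_0-p)$. Apply this to the orbit of $x_n$. As $(b_k,b_0)$ is good, the only case left is $x_N\in[p,b_k]$. Let $T$ be the pull-back of $B(p,e^{-\eta N})$ at $x$. Then $f^N$ sends some endpoint of $T$ to $p+e^{-\eta N}$. This is clear if $f^N$ is monotone on $T$. Otherwise it follows from safety from outer folds, because $p-e^{-\eta N}\notin\hI$. By the intermediate value theorem $b_k\in f^N(T)$.
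\end{proof}

\section{Spanning sets. The complex case}\label{s:complex}

\begin{definition}[\cite{P18}]\label{d:wbls}
A rational map is \emph{weakly backward Lyapunov stable} if, given $\delta,\e>0$, the following holds for large $n$: all components of $f^{-j}(B(x,e^{-\delta n}))$, where $x\in K$ and $0\le j\le n$, have diameter at most $\e$.
\end{definition}

\begin{theorem}\label{t:complex}
Let $f$ be a rational map of degree at least $2$, let $t>0$, and let $z_0\in K$ be safe. Then $\Psp(t)\ge\Ptr(z_0,t)$, with equality if $f$ is weakly backward Lyapunov stable.
\end{theorem}

Fix a cycle $O$ of length at least $3$ with $z_0\notin O$, and put
\[
S_n=O\cup\bigcup_{j=1}^nf^j(\Crit),\qquad\text{so that }\#S_n\le Cn .
\]
In \cite{P18} an estimate like the next one is deduced from a bound on quasi-hyperbolic distance \cite{P99,HH}. Averaging over the sphere gives it directly.

\begin{lemma}\label{l:osc}
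There is $C=C(f,t,O)$ such that if $0<\delta\le1/4$, $n\ge1/\delta$, and $z,z'\in K$ are at distance at least $r=e^{-2\delta n}$ from $S_n$, then $Q_n(z)\le e^{C\sqrt\delta\,n}Q_n(z')$.
\end{lemma}

\begin{proof}
For $w\notin S_n$ put $u(w)=\log\Sigma_n(f^{-n}(w))$ and $\Delta(w)=\dist(w,S_n)$. Each branch $g$ of $f^{-n}$ on $B(w,\Delta(w))$ is univalent and omits $O$. By Montel's theorem it maps $B(w,\Delta(w)/C)$ into the hemisphere centred at $g(w)$. Koebe's theorem then gives $|\nabla\log|g'||\le C/\Delta$ at $w$. Since $e^u=\sum_g|g'|^t$, we get $|\nabla u|\le C/\Delta$.

Let $\bar u$ be the mean of $u$ over the sphere and let $s(w)=\dist(w,z)$. Integration along the geodesics from $z$ gives
\[
|u(z)-\bar u|\le C\int\frac{|\nabla u|}{s}\,d{\rm Area}\le C\int\frac{d{\rm Area}}{s\,\Delta}.
\]
We split the last integral into three parts.
\begin{itemize}
\item Where $s\le r/2$ we have $\Delta\ge r/2$. This part is at most $C$.
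\item Where $s>r/2$ and $\Delta\ge\sqrt\delta\,s$, the integral is at most $C\delta^{-1/2}\log(2/r)$.
\item Where $\Delta<\sqrt\delta\,s$, let $v\in S_n$ be nearest to $w$. Then $s(v)/2\le s(w)\le2s(v)$. So $w\in B(v,2\sqrt\delta\,s(v))$ and the integrand is at most $2/(s(v)\dist(w,v))$. Each $v$ contributes at most $C\sqrt\delta$.
\end{itemize}
Altogether $|u(z)-\bar u|\le C\sqrt\delta\,n$, and the same holds for $z'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:complex}]
{\bf I. The upper bound.} Fix $\e>0$ and $0<\delta\le1/4$, and let $n$ be large. Cover $K$ by at most $Ce^{2\delta n}$ discs of radius $e^{-\delta n}$ centred in $K$. Each contains two smaller discs as in (F1), and one of the two holds at most half of its points of $S_n$. After $O(\log n)$ such halvings we reach a disc centred in $K$ that misses $S_n$. Its radius is at least $n^{-C}e^{-\delta n}\ge e^{-2\delta n}$. Let $Z$ be the set of centres so obtained, one for each disc of the cover.

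For $x\in K$ the point $x_n$ lies in $B(z,e^{-\delta n/2})$ for some $z\in Z$. The pull-back of this disc at $x$ contains a point of $f^{-n}(z)\subset K$. By weak backward Lyapunov stability, $f^{-n}(Z)$ is therefore $(n,\e)$-spanning. Since $z_0$ is safe, Lemma \ref{l:osc} gives
\[
\Sigma_n(f^{-n}(Z))=\sum_{z\in Z}Q_n(z)\le Ce^{2\delta n}e^{C\sqrt\delta\,n}Q_n(z_0).
\]
Let $n\to\infty$, then $\delta\to0$, then $\e\to0$. We obtain $\Psp(t)\le\Ptr(z_0,t)$.

\smallskip
{\bf II. The lower bound.} This is the usual comparison of separated and spanning sets, as in \cite{P18}. Let $X\subset K$ be compact, invariant and expanding, and let $\eta>0$. As $X\cap\Crit=\emptyset$, for small $\e$ we have $|f'(y)|\le e^\eta|f'(x)|$ whenever $x\in X$ and $\dist(x,y)<\e$. Let $E\subset X$ be $(n,2\e)$-separated and let $Y\subset K$ be $(n,\e)$-spanning. Distinct points of $E$ are shadowed by distinct points of $Y$, so $\Sigma_n(Y)\ge e^{-t\eta n}\Sigma_n(E)$. Hence $\Psp(t)\ge P(f|_X,-t\log|f'|)-t\eta$. This proves $\Psp(t)\ge\Phy(t)$, and Theorem \ref{t:known} applies.
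\end{proof}

\section{Weak backward Lyapunov stability of all rational maps}\label{s:wbls}

\begin{theorem}\label{t:wbls}
Every rational map of degree at least $2$ is weakly backward Lyapunov stable.
\end{theorem}

The property in Definition \ref{d:wbls} was known for large $\delta$ \cite[Lemma 3.4]{DPU}. It was known for all $\delta$ when the critical values in $K$ have non-negative lower Lyapunov exponents \cite[Proposition 4.1]{P18}. To our knowledge the general case is new.

The only dynamical input is a consequence of Montel's theorem:
\begin{equation}\label{e:montel}
\text{no iterate of $f$ maps a disc $B(x,r)$, $x\in K$, $r<1/2$, into itself.}
\end{equation}
Its use to control returns to critical points goes back to \cite{P93} and \cite{DPU}. The record times below are chosen as in Pliss's lemma \cite{Pl}.

\begin{proof}
Suppose the property fails for some $\delta$ and $\e$. Constants $C$ will depend only on $f$ and $\delta$. For arbitrarily large $n$ there is a path starting in $K$, of diameter at least $\e/2$, whose image at some time not exceeding $n$ has diameter at most $2e^{-\delta n}$. Put $\sigma=n^{-1/3}$. Shorten the path until the largest of its images up to that time has diameter $\sigma$. Start counting time at this image, and stop at the first later image of diameter at most $2e^{-\delta n}$. We get a path $W$, a point $x\in W\cap K$ and $k\le n$ such that $d_j=\diam f^j(W)$ satisfies
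\[
d_0=\sigma,\qquad e^{-\delta n}<d_j\le\sigma\quad(0\le j<k),\qquad d_k\le2e^{-\delta n}.
\]
Put $\rho_j=\max\{d_j,\dist(x_j,\Crit)\}$ and $a_j=\log(1/\rho_j)\ge0$. By \eqref{e:near} and \eqref{e:far}, $d_{j+1}\le C\rho_jd_j$. Multiplying over $j<k-1$, and using $\rho_{k-1}\ge d_{k-1}>e^{-\delta n}$, we get
\begin{equation}\label{e:budget}
\sum_{j<k}a_j\le C_0n
\end{equation}
with $C_0=C_0(f,\delta)$. We shall find more deep visits to $\Crit$ than this allows.

\begin{claim}
For each $\lambda>0$ there is $\lambda'\in(0,\lambda)$ such that the following holds for large $n$. If $m\le k$ and $e^{\lambda n}d_m\le r\le1$, then there are $j<m$ and $R$ with
\[
e^{\lambda'n}\rho_j\le R\le e^{-\lambda'n}\qquad\text{and}\qquad f^{m-j}(B(x_j,R))\subset B(x_m,r).
\]
\end{claim}

{\bf I. The Claim implies the theorem.} Start with $\lambda_0=\delta/2$, $m=k$, $r=1$. Since $\rho_j\ge d_j$, the Claim can be applied again to its own output. It yields constants $\lambda_1>\lambda_2>\cdots$ independent of $n$. For any fixed number of steps and large $n$, it yields times $j_1>j_2>\cdots$ and discs $B_i=B(x_{j_i},r_i)$ with
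\[
4\rho_{j_i}\le r_i\le e^{-\lambda_in},
\]
each mapped into the previous one by an iterate of $f$. Let $c_i$ be the critical point nearest to $x_{j_i}$. It is within $r_i/4$ of $x_{j_i}$.

Suppose $l>i$ and $c_l=c_i$. If $r_l\ge2r_i$, then $B_i\subset B_l$, contrary to \eqref{e:montel}. So $\rho_{j_l}\le r_l/4\le r_i$, and $a_{j_l}\ge\lambda_in$. By \eqref{e:budget} the point $c_i$ recurs at most $C_0/\lambda_i$ times. Hence, after any step $i$, a critical point not yet seen appears within $1+C_0\#\Crit/\lambda_i$ further steps. In a number of steps independent of $n$ we meet more than $\#\Crit$ critical points, which is absurd.

\smallskip
{\bf II. Proof of the Claim.} For large $n$ we have $e^{\lambda n}d_0>1$, so $m\ge1$. Let $\theta\in(0,1/2)$ be small. Put $R_m=r$ and, for $j<m$,
\[
R_j=\min\{\sigma,\rho_j^{1-\theta}\},\qquad\Lambda_j=\sup_{B(x_j,R_j)}|f'| .
\]
For $j\le m$ put $M_j=\Lambda_0\cdots\Lambda_{j-1}$ and $H_j=R_j/M_j$.

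If $a_j\le1/\theta$, then $\log(\Lambda_jd_j/d_{j+1})\le\theta$ for large $n$, by \eqref{e:far}. If $a_j>1/\theta$, then \eqref{e:near} bounds the same quantity by $C(1+\theta a_j)\le2C\theta a_j$. Summing and using \eqref{e:budget} gives $M_m\le e^{C\theta n}d_m/\sigma$. Fix $\theta$ so that $C\theta\le\lambda/2$ here. As $H_0\le\sigma$, we obtain
\begin{equation}\label{e:growth}
H_m\ge e^{\lambda n/2}H_0 .
\end{equation}

Call $j\le m$ a \emph{record} if $H_j\le H_l$ for $j\le l\le m$. For a record $j$ we have $H_jM_l\le R_l$, so induction on $l$ and the mean value inequality give
\begin{equation}\label{e:incl}
f^{l-j}(B(x_j,R_j))\subset B(x_l,H_jM_l)\subset B(x_l,R_l)\qquad(j\le l\le m).
\end{equation}
It remains to find a record $j<m$ with $a_j$ of order $n$.

For a record $j<m$ let $j^+$ be the next record, and call $\log(H_{j^+}/H_j)\ge0$ the \emph{jump} at $j$. The first record minimizes $H$ and the last record is $m$. So by \eqref{e:growth} the jumps add up to at least $\lambda n/2$. We have two upper bounds. First, $\Lambda_j\ge R_j^C$ by \eqref{e:near}, so
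\begin{equation}\label{e:jump}
H_{j^+}\le H_{j+1}\le\frac{H_j}{R_j\Lambda_j}\le R_j^{-C}H_j .
\end{equation}
Second, let $j<l<m$ be records with $x_l\in B(x_j,R_j/2)$. By \eqref{e:incl} and \eqref{e:montel}, $H_jM_l\ge R_j/2$, so
\begin{equation}\label{e:return}
H_l\le1/M_l\le2H_j/R_j .
\end{equation}

We now divide the records $j<m$ into classes so that $x_l\in B(x_j,R_j/2)$ whenever $j$ and $l$ are in the same class. If $j$ and $l$ are the first and last members of a class, then \eqref{e:jump} and \eqref{e:return} bound the sum of the jumps in that class by
\[
\log(H_{l^+}/H_j)\le C\log(1/R_j)+C\log(1/R_l).
\]

\emph{Records with $R_j=\sigma$.} Cut the sphere into at most $C\sigma^{-2}$ cells of diameter less than $\sigma/2$, and classify $j$ by the cell containing $x_j$. These classes contribute at most $Cn^{2/3}\log n$ in total.

\emph{Records with $R_j=\rho_j^{1-\theta}<\sigma$.} Put $\beta=(1-\theta/2)^{-1}$. Classify $j$ by the critical point nearest to $x_j$ and by the integer $i$ with $\beta^i\le a_j<\beta^{i+1}$. Within a class, for large $n$,
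\[
\dist(x_j,x_l)\le\rho_j+\rho_l\le2\rho_j^{1-\theta/2}<R_j/2 .
\]
A class with index $i$ contributes at most $C\beta^i$. Let $a$ be the largest $a_j$ among these records, or $0$ if there are none. Summing the geometric series, these classes contribute at most $Ca/\theta$ in total.

Thus $\lambda n/2\le Cn^{2/3}\log n+Ca/\theta$, and $a\ge\theta\lambda n/C$ for large $n$. A record with $a_j=a$ has $R_j=e^{\theta a}\rho_j=e^{-(1-\theta)a}$. By \eqref{e:incl} it satisfies the Claim with $R=R_j$ and $\lambda'=\theta^2\lambda/C$.
\end{proof}

Theorems \ref{t:known}, \ref{t:complex} and \ref{t:wbls} give the complex part of the Main Theorem.

\begin{corollary}
For every rational map of degree at least $2$, every $t>0$ and every safe $z\in K$, we have $\Psp(t)=\Ptr(z,t)=\Phy(t)$.
\end{corollary}

\section{Spanning sets. The real case}\label{s:real}

Together with Theorem \ref{t:indep}, the next statement completes the Main Theorem. The example in \cite[Section 5]{P18} shows that the hypothesis on outer folds cannot simply be dropped.

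\begin{theorem}
In the real setting, $\Psp(t)\ge\Ptr(z,t)$ for every $t>0$ and every safe $z\in K$. Equality holds if all periodic points in $\partial\hI$ are safe from outer folds. This is the case if $K=\hI$ is an interval.
\end{theorem}

\begin{proof}
{\bf I. The upper bound.} Fix $\e$ and $\kappa$. By Lemma \ref{l:key}(b) the set $Y_n$ is $(n,\e)$-spanning for large $n$. So \eqref{e:Yn} with $N=\lceil(1+\kappa)n\rceil$ gives
\[
\Psp(t)\le(1+\kappa)\Ptr(z,t)+\kappa t\log L ,
\]
and we let $\kappa\to0$.

Suppose $K=\hI$ is an interval. For $p\in K$, $\eta>0$ and large $n$, a component of $f^{-n}(B(p,e^{-\eta n}))$ meeting $K$ is shorter than $K$, by (F3). It therefore has an endpoint in $K$, whose whole orbit stays in $\hI$. So every $p\in K$ is safe from outer folds.

\smallskip
{\bf II. The lower bound.} Part II of the proof of Theorem \ref{t:complex} gives $\Psp(t)\ge\Phy(t)$ without change. By Theorem \ref{t:indep}, $\Phy(t)=\Ptr(z,t)$.
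\end{proof}

\end{document}
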